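\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\ps}{\pi^{\sharp}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
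\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\lv}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Periods and Integration of Poisson Quasi-Nijenhuis Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sti\'enon and Xu integrated Poisson quasi-Nijenhuis manifolds under two assumptions: the Poisson structure is integrable, and the fibres of the groupoid are simply connected. We solve the integration problem without either assumption, and allow a background 3-form. Every Poisson quasi-Nijenhuis structure lifts to the stacky Weinstein groupoid. It lifts to a given source-connected symplectic groupoid if and only if certain explicit periods vanish. For source-proper groupoids we find the topological condition which is necessary and sufficient for all structures to lift. We also show that one of the axioms of Sti\'enon and Xu cannot be recovered from the groupoid, and that this axiom produces a hierarchy of structures. As an application, a Poisson quasi-Nijenhuis manifold whose $(1,1)$-tensor has no real eigenvalue is a twisted generalized complex manifold.
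\end{abstract}

\tableofcontents

\section{Introduction}

A Poisson--Nijenhuis structure, in the sense of Magri and Morosi \cite{MM,KM}, consists of a Poisson bivector field $\pi$ and a compatible $(1,1)$-tensor $N$ whose Nijenhuis torsion $T_N$ is zero. Sti\'enon and Xu \cite{SX} relaxed the last condition to
\[ T_N(X,Y)=\ps\big(\phi(X,Y,\cdot)\big), \]
where $\phi$ is a closed 3-form. The resulting Poisson quasi-Nijenhuis manifolds include all generalized complex manifolds. To cover twisted generalized complex manifolds one adds a second closed 3-form $H$, called the background \cite{Ant,CN,Zuc}. The definition in \cite[Definition 3.3]{SX} has one more axiom, namely that $i_N\phi$ is closed. We call a structure \emph{weak} when this axiom, or its analogue with background, is not imposed.

The main theorem of \cite{SX} is an integration theorem. It states that Poisson quasi-Nijenhuis manifolds with \emph{integrable} Poisson structure correspond to symplectic quasi-Nijenhuis groupoids with connected and \emph{simply connected} fibres. For generalized complex structures such a result is due to Crainic \cite{Cr}. The theory has since been extended to Poisson groupoids and general multiplicative tensors \cite{BD,Das}, to Dirac structures \cite{BDN}, to twisted generalized complex structures \cite{BG}, and to Morita equivalences \cite{Rod}. As far as we know, all the global existence theorems keep the two assumptions above. Without them, local groupoids have been constructed for Poisson--Nijenhuis and generalized complex structures \cite{CMS}.

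The aim of this paper is to find out what is true when both assumptions are dropped. Every Poisson manifold has a Weinstein groupoid $\Sigma\toto M$, which is a symplectic groupoid in \'etale stacks \cite{TZ}. When $\pi$ is integrable, $\Sigma$ is the usual source-simply connected symplectic groupoid. Integrability turns out to be superfluous.

\begin{thmA}
Let $(M,\pi)$ be any Poisson manifold. Restriction to the units is a bijection from the symplectic quasi-Nijenhuis structures with background on $\Sigma$ to the weak Poisson quasi-Nijenhuis structures with background on $(M,\pi)$.
\end{thmA}

One would like the same statement for every source-connected symplectic groupoid $\Gamma\toto M$. This is false, but the failure can be measured exactly. Let $\nu_x$ be the normal space at $x$ to the symplectic leaf, and $\Gamma_x$ the isotropy group. The latter acts on $\nu_x$ and on the source fibre $s^{-1}(x)$. Put
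\[ \Ob_x=\Ho^1\big(s^{-1}(x);\wedge^2\nu_x^*\big)^{\Gamma_x}. \]

\begin{thmB}
Let $\Gamma$ be a source-connected symplectic groupoid of $(M,\pi)$. Every weak Poisson quasi-Nijenhuis structure with background has periods $\per_x\in\Ob_x$, $x\in M$, given by Eq.~\eqref{eq:per}. Restriction to the units is a bijection from the symplectic quasi-Nijenhuis structures with background on $\Gamma$ to the weak structures whose periods all vanish.
\end{thmB}

This tells us which topological assumption should replace simple connectivity.

\begin{thmC}
Let $\Gamma$ be a source-connected symplectic groupoid of $(M,\pi)$, and consider the conditions:
\begin{itemize}
\item[(a)] $\Ob_x=0$ for all $x$ in a dense subset of $M$;
\item[(b)] every weak Poisson quasi-Nijenhuis structure with background on $(M,\pi)$ lifts to $\Gamma$;
\item[(c)] every Poisson--Nijenhuis structure on $(M,\pi)$ lifts to $\Gamma$.
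\end{itemize}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If $\Gamma$ is source-proper, the three conditions are equivalent.
\end{thmC}

For instance, no assumption on the fundamental groups is needed if the leaves of codimension at most one fill a dense set. For a compact connected Lie group $G$, all structures on $\mathfrak g^*$ lift to $T^*G$ if and only if $G$ is semisimple or a circle. Without properness, (b) does not imply (a); see Example~\ref{ex:kron}.

The word ``weak'' cannot be deleted from these theorems.

\begin{thmD}
There is a source-simply connected symplectic quasi-Nijenhuis groupoid, in the sense of \cite{SX}, over a compact 6-manifold, such that the induced tensors $\pi$ and $N$ do not satisfy \cite[Definition 3.3]{SX} for any choice of 3-form.
\end{thmD}

So the first assertion of \cite[Theorem C]{SX} holds for the weak notion, which is the one given in the introduction of that paper, but not for its Definition 3.3. The extra axiom has a different role. It yields a hierarchy of structures, and with it a converse to the fact that generalized complex manifolds are Poisson quasi-Nijenhuis.

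\begin{thmE}
Let $(\pi,N,\phi,H)$ be a Poisson quasi-Nijenhuis structure with background. For every real holomorphic function $f$ defined near the eigenvalues of $N$, the pair $(\pi,f(N))$ belongs to an explicit Poisson quasi-Nijenhuis structure with background, which lifts to every groupoid to which the given one lifts. If $N$ has no real eigenvalue, then $\pi$ underlies a canonical twisted generalized complex structure.
\end{thmE}

The proofs do not use the universal lifting theorem on which \cite{SX} relies. Following Crainic \cite{Cr}, we encode the lift $\tN$ by the 2-forms $\omega(\tN\cdot,\cdot)$ and $\omega(\tN^2\cdot,\cdot)$. The first is obtained from the path space formula of Bursztyn, Crainic, Weinstein and Zhu \cite{BCWZ}, which makes sense on the stack of Tseng and Zhu \cite{TZ}. The passage from $\Sigma$ to $\Gamma$ is modelled on the classical descent of a Poisson--Lie structure from a simply connected group \cite{LW} to its quotients. The hierarchy of a Poisson--Nijenhuis structure is classical \cite{MM,KM}. For $\pi=0$ and $\phi=H=0$, the last assertion of Theorem E is due to Bolsinov, Konyaev and Matveev \cite{BKM}.

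\paragraph{Notations}
We write $\ps\alpha=\pi(\alpha,\cdot)$ and $[\alpha,\beta]_\pi=\Lie_{\ps\alpha}\beta-i_{\ps\beta}d\alpha$. The Poisson tensor of a symplectic form $\omega$ is given by the inverse of $X\mapsto i_X\omega$. The transpose of $N$ is $N^*$, and
\[ T_N(X,Y)=[NX,NY]-N\big([NX,Y]+[X,NY]-N[X,Y]\big). \]
The derivation $i_N$ of $\Omega^\bullet(M)$ inserts $N$ in each argument in turn, and $d_N=i_Nd-di_N$. On a groupoid we put $\delta=t^*-s^*$. Lie groupoids need not be Hausdorff, but their bases and fibres are. We use source fibres where \cite{SX} uses target fibres; inversion exchanges the two.

\section{Preliminaries}

Let $(\Gamma\toto M,\omega)$ be a symplectic groupoid, with Poisson tensor $\tpi$. We say that it is a groupoid of $(M,\pi)$ if $t$ is a Poisson map. The unit section $1\colon M\to\Gamma$ is Lagrangian, and so is the graph of the multiplication in $\Gamma\times\Gamma\times\overline\Gamma$. For $\alpha\in\Omega^1(M)$ define vector fields by
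\[ i_{\rv\alpha}\,\omega=t^*\alpha,\qquad i_{\lv\alpha}\,\omega=s^*\alpha. \]
The $\rv\alpha$ are the right invariant vector fields, and they span $\ker s_*$. We have $t_*\rv\alpha=\ps\alpha$, $t_*\lv\alpha=0$ and $[\rv\alpha,\rv\beta]=\rv{[\alpha,\beta]_\pi}$.

A \emph{cotangent path} is a $C^1$ map $a\colon[0,1]\to T^*M$ whose base path $\gamma$ satisfies $\dot\gamma=\ps a$. Let $P$ be the space of cotangent paths, with $s(a)=\gamma(0)$ and $t(a)=\gamma(1)$. In local coordinates put $\rho^i=\ps dx^i$ and $\pi^{ij}=\pi(dx^i,dx^j)$. A tangent vector to $P$ at $a$ is a pair $W=(w,w')$, where $w$ is the variation of $\gamma$ and $w'_i$ that of $a_i$, such that
\begin{equation}\label{eq:lin}
\dot w=w'_i\rho^i+a_i\,\partial_w\rho^i .
\end{equation}
Each $C^2$ path $b$ in $T^*M$ over $\gamma$ defines a tangent vector $V_b=(v,v')$, independent of the coordinates, by
\begin{equation}\label{eq:Vb}
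v=b_j\rho^j,\qquad v'_k=\dot b_k+a_ib_j\,\partial_k\pi^{ij}.
\end{equation}
Let $\lambda$ be the Liouville form of $T^*M$.

\begin{fact}[\cite{CaF,CF1,CF2,TZ}]\label{fact:sigma}
\begin{enumerate}
\item The space $P$ is a Banach manifold, and $s,t$ are submersions. The vectors $V_b$ with $b(0)=0$ and $b(1)=0$ define a foliation $\cF$ of codimension $2\dim M$.
\item The 2-form $\int_0^1d\lambda(V,W)\,d\tau$ on $P$ has kernel $T\cF$. It induces a symplectic form $\omega$ on the \'etale stack $\Sigma$ presented by the holonomy groupoid of $\cF$. Concatenation of reparametrized paths makes $\Sigma$ a symplectic groupoid of $(M,\pi)$, whose units are the zero paths.
\item Let $\Gamma$ be a source-connected symplectic Lie groupoid of $(M,\pi)$. Then $\Sigma$ is a Lie groupoid, and there is a surjective groupoid morphism $p\colon\Sigma\to\Gamma$ which is a local symplectomorphism and restricts to the universal covering of each source fibre. It sends the class of $a$ to $g(1)$, where $\dot g=\rv a$ and $g(0)=1_{s(a)}$.
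\end{enumerate}
\end{fact}

A tensor on $\Sigma$ is a holonomy invariant family of tensors on the transversals of $\cF$. In particular, forms on $\Sigma$ are the same as $\cF$-basic forms on $P$. The structure maps are represented locally by smooth maps between transversals, so local computations are the same as on a Lie groupoid. The only global argument we need on $\Sigma$ is the following one.

\begin{lem}\label{lem:unique}
Let $\Gamma$ be $\Sigma$ or a source-connected symplectic groupoid. A closed form $\chi$ on $\Gamma$ such that $1^*\chi=0$ and $i_{\rv\alpha}\chi=0$ for all $\alpha$ is zero.
\end{lem}

\begin{proof}
In the Lie case, $\chi$ is closed and horizontal for the submersion $s$, which has connected fibres. Hence $\chi=s^*1^*\chi=0$. For $\Sigma$, apply the same argument to $s\colon P\to M$. Its fibres are connected, because the paths $\tau\mapsto\varepsilon a(\varepsilon\tau)$, $0\le\varepsilon\le1$, join $a$ to a zero path.
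\end{proof}

\section{Poisson quasi-Nijenhuis manifolds}

Let $(M,\pi)$ be a Poisson manifold, $N$ a $(1,1)$-tensor, and $\phi,H$ closed 3-forms. Put
\begin{align*}
C_N(\alpha,\beta)&=N^*[\alpha,\beta]_\pi-\Lie_{\ps\alpha}N^*\beta+i_{\ps\beta}\,dN^*\alpha,\\
\Phi(X,Y)&=\phi(X,Y,\cdot)+H(NX,Y,\cdot)+H(X,NY,\cdot),\\
\cH(X,Y,Z)&=H(NX,NY,Z)+H(NX,Y,NZ)+H(X,NY,NZ).
\end{align*}

\begin{defn}[\cite{Ant,CN}]
The quadruple $(\pi,N,\phi,H)$ is a \emph{Poisson quasi-Nijenhuis structure with background} if
\begin{gather}
N\ps=\ps N^*,\tag{Q1}\label{Q1}\\
C_N(\alpha,\beta)=-H(\ps\alpha,\ps\beta,\cdot),\tag{Q2}\label{Q2}\\
T_N(X,Y)=\ps\Phi(X,Y),\tag{Q3}\label{Q3}\\
d(i_N\phi+\cH)=0.\tag{Q4}\label{Q4}
\end{gather}
It is a \emph{weak structure} if it satisfies \eqref{Q1}--\eqref{Q3}.
\end{defn}

The signs are those of \cite{CN}, and weak structures appear in \cite{Zuc}. When \eqref{Q1} holds, $C_N$ is a tensor, the usual concomitant of $\pi$ and $N$. For $H=0$ we recover \cite[Definition 3.3]{SX}, and for $\phi=H=0$ the Poisson--Nijenhuis structures.

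If $\omega$ is a 2-form, we write $\omega_k=\omega(N^k\cdot,\cdot)$. The next identity is the one behind Crainic's approach \cite{Cr}.

\begin{lem}
Let $\omega$ be any 2-form such that $\omega(NX,Y)=\omega(X,NY)$. Then every $\omega_k$ is a 2-form, and
\begin{equation}\label{eq:star}
\omega(T_N(X,Y),Z)=d\omega_1(NX,Y,Z)+d\omega_1(X,NY,Z)-d\omega_2(X,Y,Z)-d\omega(NX,NY,Z).
\end{equation}
\end{lem}

\begin{proof}
Expand the right hand side by Cartan's formula. The twelve terms which differentiate a function cancel in pairs. So do the eight terms in which $Z$ occurs inside a bracket. What remains is
\[ -\omega_1([NX,Y],Z)-\omega_1([X,NY],Z)+\omega_2([X,Y],Z)+\omega([NX,NY],Z).\qedhere \]
\end{proof}

\begin{prop}\label{prop:symp}
Let $\pi$ be the Poisson tensor of a symplectic form $\omega$. Then \eqref{Q1} holds if and only if $\omega_1$ is skew-symmetric. In that case \eqref{Q2} is equivalent to $d\omega_1=H$. When both hold, \eqref{Q3} is equivalent to $d\omega_2=-\phi$, and it implies \eqref{Q4}.
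\end{prop}

\begin{proof}
The first assertion is linear algebra. Let $X=\ps\alpha$ and $Y=\ps\beta$. Then $N^*\alpha=i_X\omega_1$ and $[\alpha,\beta]_\pi=i_{[X,Y]}\omega$, so
\[ C_N(\alpha,\beta)=i_{[X,Y]}\omega_1-\Lie_Xi_Y\omega_1+i_Ydi_X\omega_1=-d\omega_1(X,Y,\cdot). \]
This gives the second assertion. Condition \eqref{Q3} reads $\omega(T_N(X,Y),Z)=\Phi(X,Y)(Z)$, which by Eq.~\eqref{eq:star} means $d\omega_2=-\phi$. Finally, apply Eq.~\eqref{eq:star} to $\omega_1$ in place of $\omega$. Its left hand side is $\Phi(X,Y)(NZ)$, and we obtain $d\omega_3=-(i_N\phi+\cH)$.
\end{proof}

The following structures will serve to test groupoids.

\begin{lem}\label{lem:test}
Let $v$ be a Poisson vector field, and let $u,y$ be Casimir functions with $v(y)=0$. Then $NX=u\,dy(X)\,v$ defines a Poisson--Nijenhuis structure.
\end{lem}

\begin{proof}
Put $\theta=u\,dy$, so that $N^*\alpha=\alpha(v)\theta$. Both sides of \eqref{Q1} are zero. Since $\theta$ and $d\theta$ are annihilated by every $\ps\alpha$, we have
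\[ C_N(\alpha,\beta)=\Big([\alpha,\beta]_\pi(v)-\ps\alpha\big(\beta(v)\big)+\ps\beta\big(\alpha(v)\big)\Big)\theta. \]
The vanishing of the factor in front of $\theta$, for all $\alpha$ and $\beta$, is the condition $\Lie_v\pi=0$. Since $\theta(v)=0$, we find $T_N(X,Y)=(\theta\wedge\Lie_v\theta)(X,Y)\,v$. This is zero because $\Lie_v\theta=v(u)\,dy$.
\end{proof}

\section{Symplectic quasi-Nijenhuis groupoids}

In this section $\Gamma$ is either $\Sigma$ or a source-connected symplectic groupoid of $(M,\pi)$. A $(1,1)$-tensor $\tN$ on $\Gamma$ is \emph{multiplicative with base $N$} if it is a groupoid morphism $T\Gamma\to T\Gamma$ over $N$. This means that $s$, $t$ and the unit section intertwine $\tN$ with $N$, and that $\tN\times\tN\times\tN$ preserves the tangent spaces to the graph of the multiplication. On a groupoid, $\omega_k$ stands for $\omega(\tN^k\cdot,\cdot)$.

\begin{defn}
A \emph{symplectic quasi-Nijenhuis structure with background} on $\Gamma$ is a triple $(\tN,\phi,H)$, where $\tN$ is multiplicative and $\phi,H$ are closed 3-forms on $M$, such that $(\tpi,\tN,\delta\phi,\delta H)$ satisfies \eqref{Q1}--\eqref{Q4}. If $N$ is the base of $\tN$, we call it a \emph{lift} of $(\pi,N,\phi,H)$.
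\end{defn}

For $H=0$ this is \cite[Definition 6.1]{SX}. By Proposition~\ref{prop:symp}, the requirement on a multiplicative $\tN$ is that
\begin{equation}\label{eq:sqn}
\omega_1\text{ is skew-symmetric},\qquad d\omega_1=\delta H,\qquad d\omega_2=-\delta\phi.
\end{equation}
We shall often use a remark from linear algebra. If $\omega_1$ is skew-symmetric, then $\tN$ preserves a Lagrangian subspace if and only if $\omega_1$ vanishes on it. In particular, if $\tN$ is also multiplicative, then $\omega_1$ is a multiplicative form and $1^*\omega_k=0$ for all $k$.

\begin{prop}\label{prop:dict}
Let $\tN$ be multiplicative with base $N$, and suppose that $\omega_1$ is skew-symmetric and $d\omega_1=\delta H$. Then:
\begin{enumerate}
\item $N$ and $H$ satisfy \eqref{Q1} and \eqref{Q2};
\item $\tN$ is determined by $N$ and $H$;
\item for a closed 3-form $\phi$, we have $d\omega_2=-\delta\phi$ if and only if \eqref{Q3} holds on $M$.
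\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $\omega_1(\rv\alpha,V)=\omega(\rv\alpha,\tN V)=\alpha(Nt_*V)$, and similarly for $\lv\alpha$. Thus
\begin{equation}\label{eq:inv}
\tN\rv\alpha=\rv{N^*\alpha},\qquad \tN\lv\alpha=\lv{N^*\alpha}.
\end{equation}
Applying $t_*$ to the first identity gives \eqref{Q1}. Since $t$ is Poisson and intertwines $\tN$ with $N$, we have $C_{\tN}(t^*\alpha,t^*\beta)=t^*C_N(\alpha,\beta)$. By Proposition~\ref{prop:symp}, the left hand side is
\[ -\delta H(\rv\alpha,\rv\beta,\cdot)=-t^*\big(H(\ps\alpha,\ps\beta,\cdot)\big). \]
This is \eqref{Q2}.

(ii) By Eq.~\eqref{eq:inv}, the difference of the forms $\omega_1$ of two such tensors satisfies the hypotheses of Lemma~\ref{lem:unique}.

(iii) The 3-form $\chi=d\omega_2+\delta\phi$ is closed, and $1^*\chi=0$. The torsions of $\tN$ and $N$ are $t$-related. So Eq.~\eqref{eq:star} gives
\begin{align*}
\chi(X,Y,\rv\alpha)&=\Phi(t_*X,t_*Y)(\ps\alpha)+\alpha\big(T_N(t_*X,t_*Y)\big)\\
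&=\alpha\big((T_N-\ps\Phi)(t_*X,t_*Y)\big).
\end{align*}
Hence $\chi=0$ implies \eqref{Q3}. The converse follows from Lemma~\ref{lem:unique}.
\end{proof}

We now construct lifts. Let $\lambda_N$ be the pullback of $\lambda$ by $N^*\colon T^*M\to T^*M$. As in \cite{BCWZ}, define a 2-form on $P$ by
\begin{equation}\label{eq:I}
I_{N,H}(V,W)=\int_0^1\Big(d\lambda_N(V,W)+H(\dot\gamma,v,w)\Big)\,d\tau ,
\end{equation}
where $V=(v,v')$ and $W=(w,w')$. Thus $I_{\id,0}$ is the pullback of $\omega$. The computation below makes no use of integrability.

\begin{lem}\label{lem:moment}
If \eqref{Q1} and \eqref{Q2} hold, then $dI_{N,H}=\delta H$, and for every $b$ and $W$,
\begin{equation}\label{eq:moment}
I_{N,H}(V_b,W)=\langle b(1),Nt_*W\rangle-\langle b(0),Ns_*W\rangle .
\end{equation}
\end{lem}

\begin{proof}
The first term of $I_{N,H}$ is exact. The second is the transgression of the closed form $H$, so its differential is $\delta H$ by Stokes' formula.

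Put $\mu^i=N^*dx^i$, so that $\lambda_N=a_i\mu^i$. The integrand of $I_{N,H}(V,W)$ is
\[ v'_i\mu^i(w)-w'_i\mu^i(v)+a_i\,d\mu^i(v,w)+a_iH(\rho^i,v,w). \]
For $V=V_b$, by Eq.~\eqref{eq:Vb}, it equals
\[ \dot b_j\mu^j(w)-w'_ib_j\mu^i(\rho^j)+a_ib_j\Big(N^*d\pi^{ij}+i_{\rho^j}d\mu^i+H(\rho^i,\rho^j,\cdot)\Big)(w). \]
Now $\mu^i(\rho^j)=-\mu^j(\rho^i)$ by \eqref{Q1}. Since $d\pi^{ij}=[dx^i,dx^j]_\pi$, the large bracket is $\Lie_{\rho^i}\mu^j$ by \eqref{Q2}. The integrand is therefore
\[ \dot b_j\mu^j(w)+w'_ib_j\mu^j(\rho^i)+a_ib_j(\Lie_{\rho^i}\mu^j)(w). \]
By $\dot\gamma=a_i\rho^i$ and Eq.~\eqref{eq:lin}, this is the derivative of $b_j\mu^j(w)=\langle b,Nw\rangle$ with respect to $\tau$.
\end{proof}

\begin{them}\label{thm:A}
\begin{enumerate}
\item A symplectic quasi-Nijenhuis structure with background on $\Gamma$ is a lift of a weak structure on $M$, and it is the only lift of that structure.
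\item Every weak structure lifts to $\Sigma$. The form $\omega_1$ of the lift is induced by $I_{N,H}$.
\end{enumerate}
\end{them}

\begin{proof}
Part (i) follows from Eq.~\eqref{eq:sqn} and Proposition~\ref{prop:dict}.

For (ii), Lemma~\ref{lem:moment} shows that $I_{N,H}$ and its differential are annihilated by $T\cF$. So $I_{N,H}$ induces a 2-form $\eta$ on $\Sigma$, with $d\eta=\delta H$. The integral \eqref{eq:I} is invariant under reparametrization, is additive under concatenation, and vanishes on families of zero paths. Hence $\eta$ is multiplicative and $1^*\eta=0$.

Define $\tN$ by $\omega(\tN\cdot,\cdot)=\eta$. Take $b$ with $b(0)=0$ and $b(1)=\alpha$, and use Eq.~\eqref{eq:moment} for $(\id,0)$ and for $(N,H)$. Writing $V$ for the image of $V_b$ in $T\Sigma$, we get
\[ \alpha(t_*\tN W)=\omega(V,\tN W)=\eta(V,W)=\alpha(Nt_*W). \]
So $t_*\tN=Nt_*$. Taking $b(1)=0$ instead gives $s_*\tN=Ns_*$. The units and the graph of the multiplication are Lagrangian, and they are isotropic for $\eta$ and $\eta\oplus\eta\oplus(-\eta)$ respectively. Their tangent spaces are therefore preserved, and $\tN$ is multiplicative with base $N$. By Proposition~\ref{prop:dict}(iii), $d\omega_2=-\delta\phi$. Thus Eq.~\eqref{eq:sqn} holds.
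\end{proof}

This proves Theorem A.

\begin{rmk}
Connectedness of the fibres is needed already for uniqueness. Take $\pi=0$, $\Gamma=\Z\times T^*M$ and any closed 2-form $\beta$ on $M$. The form equal to $n\,t^*\beta$ on the $n$th component is the form $\omega_1$ of a lift of $N=0$.
\end{rmk}

\section{Periods}

Let $\Gamma$ be a source-connected symplectic Lie groupoid of $(M,\pi)$, and let $K=p^{-1}(1_M)$ be the kernel of $p\colon\Sigma\to\Gamma$. It is a Lagrangian submanifold of $\Sigma$, on which $s=t$ is a local diffeomorphism. Its fibre $K_x$ is the fundamental group of the source fibre $s^{-1}(x)\subset\Gamma$.

Fix a weak structure, and let $\omega_1$ be the 2-form of its lift to $\Sigma$. For $k\in K_x$, let $\kappa$ be the local section of $K$ through $k$, and define the \emph{period}
\[ \per_x(k)=(\kappa^*\omega_1)_x\in\wedge^2T^*_xM. \]
It can be computed on $\Gamma$. Represent $k$ by a loop in $s^{-1}(x)$, and extend it to a smooth family of loops $\tau\mapsto g_\tau(y)$ in $s^{-1}(y)$ based at $1_y$, for $y$ near $x$. Put $\gamma_\tau=t\circ g_\tau$, and define $a_\tau$ by $\dot g_\tau=\rv{a_\tau}$. By Eq.~\eqref{eq:I}, $\per_x(k)$ is the value at $x$ of
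\begin{equation}\label{eq:per}
\kappa^*\omega_1=d\int_0^1\gamma_\tau^*(N^*a_\tau)\,d\tau+\int_0^1\gamma_\tau^*(i_{\dot\gamma_\tau}H)\,d\tau .
\end{equation}

\begin{lem}\label{lem:per}
The map $\per_x$ is a homomorphism $K_x\to\wedge^2\nu_x^*$, and its class lies in $\Ob_x$.
\end{lem}

\begin{proof}
It is a homomorphism because $\omega_1$ is multiplicative.

Since $s=t$ on $K$, the vector $\rv\alpha-\lv\alpha$ is $\omega$-orthogonal to $TK$. It is thus tangent to $K$, and it projects to $\ps\alpha$. By Eq.~\eqref{eq:inv}, its image under $\tN$ is a vector of the same form. So $\omega_1(\rv\alpha-\lv\alpha,\cdot)$ vanishes on $TK$, that is, $i_{\ps\alpha}\per_x(k)=0$. Hence $\per_x(k)\in\wedge^2\nu_x^*$.

Let $g\in\Sigma_x$, and let $\beta$ be a local bisection through $g$. Conjugation by $\beta$ preserves $K$ and covers $t\circ\beta$. It preserves $\omega_1|_K$, because by multiplicativity it changes this form by $s^*(\beta^*\omega_1-\beta^*\omega_1)=0$. The differential of $t\circ\beta$ induces the action of $p(g)$ on $\nu_x$. Hence $\per_x(gkg^{-1})=p(g)\cdot\per_x(k)$.

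Finally, $\Hom(K_x,\wedge^2\nu_x^*)=\Ho^1(s^{-1}(x);\wedge^2\nu_x^*)$. The group $K_x$ acts on the universal cover of $s^{-1}(x)$ by right translations. Therefore conjugation by $g^{-1}$ induces on $\Ho^1$ the same map as right translation by $p(g)$. The equivariance just proved is thus invariance under $\Gamma_x$.
\end{proof}

\begin{them}\label{thm:B}
A weak structure lifts to $\Gamma$ if and only if $\per_x=0$ for all $x\in M$. It suffices that $\per_x=0$ for all $x$ in a dense subset.
\end{them}

\begin{proof}
A lift to $\Gamma$ pulls back by $p$ to a lift to $\Sigma$, which is the one of Theorem~\ref{thm:A}. Its form $\omega_1$ vanishes on $K$, because $p(K)=1_M$.

Conversely, assume that $\omega_1|_K=0$. Two points of $\Sigma$ with the same image in $\Gamma$ are of the form $g$ and $gk$, with $k\in K$. Let $\kappa$ be the local section of $K$ through $k$. The local diffeomorphism $h\mapsto h\,\kappa(s(h))$ sends $g$ to $gk$ and commutes with $p$. It pulls $\omega_1$ back to $\omega_1+s^*\kappa^*\omega_1=\omega_1$. So $\omega_1$, and with it $\tN$, descends to $\Gamma$. Multiplicativity and Eq.~\eqref{eq:sqn} pass to $\Gamma$, because $p$ is a surjective local diffeomorphism both on arrows and on composable pairs.

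For the last assertion, note that $\omega_1|_K$ is smooth, and that the preimage of a dense set under the open map $K\to M$ is dense.
\end{proof}

Theorem B follows from Theorems~\ref{thm:A} and~\ref{thm:B} and Lemma~\ref{lem:per}. When the periods do not vanish, an abelian covering is always enough.

\begin{cor}
Among the symplectic groupoids lying between $\Sigma$ and $\Gamma$, there is a smallest one to which a given weak structure lifts. Its source fibres are regular coverings of those of $\Gamma$, with torsion-free abelian deck groups.
\end{cor}

\begin{proof}
Let $K'\subset K$ be the set of those $k$ for which the germ of $\kappa^*\omega_1$ is zero. It is open in $K$. By the proof of Lemma~\ref{lem:per}, it is a normal subgroupoid of $\Sigma$, and $K_x/K'_x$ embeds in the vector space of germs of 2-forms at $x$. So $\Sigma/K'$ is a symplectic groupoid (cf.\ \cite{GL}), and the structure lifts to it by Theorem~\ref{thm:B}. For any other intermediate groupoid with a lift, the kernel is an open subset of $K$ on which $\omega_1|_K$ vanishes. It is therefore contained in $K'$.
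\end{proof}

\section{The optimal topological assumption}

A Hausdorff Lie groupoid is \emph{source-proper} if $s$ is a proper map. We use the linearization theorem of Weinstein and Zung in the following form.

\begin{fact}[\cite{CS}]\label{fact:lin}
Let $\Gamma\toto M$ be source-proper, let $x\in M$, and put $F=s^{-1}(x)$ and $G=\Gamma_x$. Over an invariant neighbourhood of the orbit of $x$, the groupoid $\Gamma$ is isomorphic to the restriction of
\[ (F\times F\times\nu_x)/G\toto(F\times\nu_x)/G \]
to an invariant neighbourhood of the zero section.
\end{fact}

Applying the principal orbit theorem to these models shows that the points $x$ at which $\Gamma_x$ acts trivially on $\nu_x$ are dense.

\begin{proof}[Proof of Theorem C]
The implication (a)$\Rightarrow$(b) follows from Lemma~\ref{lem:per} and Theorem~\ref{thm:B}, and (b)$\Rightarrow$(c) is trivial. Assume that $\Gamma$ is source-proper and that (a) fails. We construct a Poisson--Nijenhuis structure which does not lift.

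We have $\Ob_x\neq0$ on a nonempty open set. Choose $x$ in this set such that $G=\Gamma_x$ acts trivially on $\nu_x$. Then
\[ r=\dim\nu_x\ge2\qquad\text{and}\qquad\Ho^1(F;\R)^G\neq0 . \]
Averaging over the compact group $G$, we find a closed $G$-invariant 1-form $\xi$ on $F$ and a loop $\ell$ based at $1_x$ with $\int_\ell\xi=1$. By Fact~\ref{fact:lin}, the leaf $S=F/G$ has an invariant neighbourhood $U\cong S\times D$, with $D$ open in $\R^r$, such that
\[ \Gamma|_U\cong\big((F\times F)/G\big)\times D . \]
The leaves in $U$ are the compact sets $S\times\{e\}$, $e\in D$. So the Casimir functions on $U$ are the functions on $D$.

The form $\xi$ defines a right invariant family of closed 1-forms on the source fibres of $\Gamma|_U$. Hence there is a vector field $v$ on $U$ with $\xi(\rv\alpha)=t^*(\alpha(v))$. Evaluating $d\xi=0$ on $\rv\alpha$ and $\rv\beta$ gives
\[ [\alpha,\beta]_\pi(v)=\ps\alpha\big(\beta(v)\big)-\ps\beta\big(\alpha(v)\big), \]
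so $v$ is a Poisson vector field. It maps Casimir functions to Casimir functions, and thus projects to a vector field $\bar v$ on $D$.

Choose a coordinate box in $D$, with coordinates $y_1,\dots,y_r$, on which $\bar v(y_1)=0$. If $\bar v=0$, any box will do. Otherwise take a flow box in which $\bar v=\partial/\partial y_2$. Let $u$ be a nonzero function with compact support in the box. Since $r\ge2$, the form $du\wedge dy_1$ is not identically zero. By Lemma~\ref{lem:test}, the tensor
\[ NX=u\,dy_1(X)\,v, \]
extended by zero, defines a Poisson--Nijenhuis structure on $M$.

Consider the loops $(\ell,e)$, parametrized by $e\in D$. Each base path stays in the leaf $S\times\{e\}$. So, on $D$, we have $\gamma_\tau^*(N^*a_\tau)=a_\tau(v)\,u\,dy_1$. Moreover $\int_0^1a_\tau(v)\,d\tau=\int_\ell\xi=1$. The form \eqref{eq:per} therefore restricts to $du\wedge dy_1$ on $\{x\}\times D$. By Theorem~\ref{thm:B}, the structure does not lift.
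\end{proof}

\begin{cor}
Let $G$ be a nontrivial compact connected Lie group. All Poisson--Nijenhuis structures on $\mathfrak g^*$, with its linear Poisson tensor, lift to $T^*G\toto\mathfrak g^*$ if and only if $G$ is semisimple or a circle. In that case all weak structures lift.
\end{cor}

\begin{proof}
The groupoid is source-proper, with fibres $G$. At a regular point $x$ the isotropy group is a maximal torus. It acts trivially on $\nu_x$ and on $\Ho^1(G;\R)$. So $\Ob_x\cong\Ho^1(G;\R)\otimes\wedge^2\R^{r}$, where $r$ is the rank of $G$. The regular points form a dense open set.
\end{proof}

\begin{cor}
For a Poisson manifold $(M,\pi)$, the following are equivalent:
\begin{itemize}
\item the union of the leaves of codimension at most one is dense;
\item for every open set $U\subset M$, every weak structure on $(U,\pi)$ lifts to every source-connected symplectic groupoid of $(U,\pi)$.
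\end{itemize}
\end{cor}

\begin{proof}
The first condition implies the second because $\wedge^2\nu_x^*=0$ when $\dim\nu_x\le1$. If the first fails, some open set is the product of a symplectic ball $B$ and a ball $D\subset\R^r$ with the zero Poisson structure, where $r\ge2$. Take the product of the pair groupoid of $B$ with $T^*D/\Z\,dy_2$, and put $NX=y_2\,dy_1(X)\,\partial/\partial y_2$. This is Poisson--Nijenhuis by Lemma~\ref{lem:test}. The period of the loop given by $dy_2$ is $dN^*dy_2=dy_2\wedge dy_1\neq0$.
\end{proof}

\begin{ex}\label{ex:kron}
Properness cannot be omitted from Theorem C. Let $\pi$ be a constant bivector field of rank 2 on $\T^4$ with dense leaves. Then $\Sigma=\R^4\ltimes\T^4$, where constant 1-forms act by translations through $\ps$. Let $\theta\neq0$ be a constant 1-form with $\ps\theta=0$, and put $\Gamma=\Sigma/\Z\theta$. The source fibres are $\R^3\times S^1$, and $\Ob_x\cong\R$ for all $x$.

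For any weak structure, the period of the generator is the exact form $dN^*\theta$ on $\T^4$. By Lemma~\ref{lem:per} it is annihilated by vectors tangent to the leaves. It is therefore invariant under a dense group of translations, hence constant, hence zero. So (b) holds although (a) fails.
\end{ex}

\section{The last axiom and the hierarchy}

By Proposition~\ref{prop:symp}, condition \eqref{Q4} holds automatically on the groupoid. We first show that it cannot be recovered on the base, even after changing $\phi$.

\begin{proof}[Proof of Theorem D]
Let $M$ be the product of two Heisenberg nilmanifolds. It is a principal $\T^2$-bundle $q\colon M\to\T^4$. It has a coframe $e^1,\dots,e^4,\theta^1,\theta^2$, where the $e^i$ are the pullbacks of the coordinate 1-forms of $\T^4$, and
\[ d\theta^1=e^{12},\qquad d\theta^2=e^{34}. \]
Here $e^{12}=e^1\wedge e^2$, and so on. In the dual frame $E_1,\dots,E_4,Z_1,Z_2$, the only nonzero brackets are $[E_1,E_2]=-Z_1$ and $[E_3,E_4]=-Z_2$. Put
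\[ \pi=Z_1\wedge Z_2,\qquad N=\operatorname{diag}(1,1,-1,-1,0,0),\qquad \phi=e^{12}\wedge\theta^2-e^{34}\wedge\theta^1,\qquad H=0. \]

The form $\phi$ is closed. Both sides of \eqref{Q1} are zero. For any element $\alpha$ of the coframe we have $\Lie_{Z_j}\alpha=0$ and $i_{Z_j}d\alpha=0$. So all three terms of $C_N$ vanish on the coframe, which gives \eqref{Q2}. On the frame, $T_N(X,Y)=[NX,NY]$. Its only nonzero values are
\[ T_N(E_1,E_2)=-Z_1=\ps\theta^2,\qquad T_N(E_3,E_4)=-Z_2=-\ps\theta^1 . \]
As $\ps e^i=0$, this gives \eqref{Q3}.

The cotangent Lie algebroid comes from an action of the abelian Lie algebra $\R^6$ on the compact manifold $M$. So $\Sigma=\R^6\ltimes M$ is a Lie groupoid. By Theorem~\ref{thm:A}, it is a symplectic quasi-Nijenhuis groupoid inducing $\pi$ and $N$. However,
\[ i_N\phi=2e^{12}\wedge\theta^2+2e^{34}\wedge\theta^1,\qquad d\,i_N\phi=4e^{1234}. \]

Let $\phi'$ be any closed 3-form satisfying \eqref{Q3}. Then $\phi'-\phi$ is closed and annihilated by $Z_1$ and $Z_2$. So $\phi'-\phi=q^*\beta$ for a 3-form $\beta$ on $\T^4$. The tensor $N$ projects to a tensor $\bar N$ on $\T^4$, and
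\[ d\,i_N\phi'=q^*\big(4\,\mathrm{vol}+d\,i_{\bar N}\beta\big). \]
The form in brackets has nonzero integral over $\T^4$. Hence $i_N\phi'$ is not closed.
\end{proof}

We now explain what \eqref{Q4} means. Fix a weak structure and $z\in\C$. On the open set where $z$ is not an eigenvalue of $N$, put
\[ A=z-N,\qquad R=A^{-1},\qquad\Psi=zH-i_NH-\phi,\qquad\Theta(z)=\Psi(R\cdot,R\cdot,R\cdot). \]

\begin{lem}\label{lem:theta}
We have $d\Theta(z)(A\cdot,A\cdot,A\cdot,A\cdot)=-d(i_N\phi+\cH)$. In particular, \eqref{Q4} holds if and only if all the forms $\Theta(z)$ are closed.
\end{lem}

\begin{proof}
For a $(1,1)$-tensor $B$, the operator $d_B$ is given by Cartan's formula with anchor $B$ and bracket $[BX,Y]+[X,BY]-B[X,Y]$; see \cite{KM}. Hence, for a 3-form $\chi$ and $\chi^B=\chi(B\cdot,B\cdot,B\cdot)$,
\begin{equation}\label{eq:dB}
d\chi(BX_0,\dots,BX_3)=d_B\chi^B(X_0,\dots,X_3)+\sum_{i<j}(-1)^{i+j}\chi\big(T_B(X_i,X_j),BX_k,BX_l\big),
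\end{equation}
where $k<l$ are the two remaining indices. For covector-valued 2-forms $\mu,\mu'$ and a skew-symmetric map $\Pi\colon T^*M\to TM$, define the 4-form
\[ \{\mu,\mu'\}_\Pi(X_0,\dots,X_3)=\sum_{i<j}(-1)^{i+j}\big\langle\mu'(X_k,X_l),\Pi\mu(X_i,X_j)\big\rangle . \]
It is antisymmetric in $\mu$ and $\mu'$, because $(-1)^{i+j}=(-1)^{k+l}$. We regard 3-forms as covector-valued 2-forms. Then $\Phi=A^*H-\Psi$.

Take $\chi=H$ and $B=\id+\varepsilon N$ in Eq.~\eqref{eq:dB}. By \eqref{Q3}, the coefficient of $\varepsilon^2$ gives
\begin{equation}\label{eq:eps}
0=d\cH+d_Ni_NH+\{\Phi,H\}_{\ps}.
\end{equation}
Now take $\chi=\Theta(z)$ and $B=A$. Since $d_NH=-d\,i_NH$, the first term on the right of Eq.~\eqref{eq:dB} is
\[ d_A\Psi=z\,d\Psi-d_N\Psi=d_Ni_NH+d_N\phi . \]
We have $T_A=T_N$. By \eqref{Q1}, the maps $R\ps$ and $A\ps$ are skew-symmetric, and $R\ps A^*=\ps$. So the second term is
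\[ \{\Phi,\Psi\}_{R\ps}=\{A^*H,\Psi\}_{R\ps}=\{H,\Psi\}_{\ps}=\{H,H\}_{A\ps}-\{H,\Phi\}_{\ps}=\{\Phi,H\}_{\ps}. \]
By Eq.~\eqref{eq:eps}, the two terms add up to $d_N\phi-d\cH=-d(i_N\phi+\cH)$.
\end{proof}

Let $f$ be holomorphic on a conjugation invariant open subset of $\C$ which contains the eigenvalues of $N$ at all points. Assume that $f$ is real, meaning $f(\bar z)=\overline{f(z)}$. Define
\[ f(N)=\frac1{2\pi i}\oint f(z)\,R\,dz,\qquad H[f]=\frac1{2\pi i}\oint f(z)\,\Theta(z)\,dz , \]
where, locally on $M$, we integrate over a fixed cycle surrounding the eigenvalues. These tensors are smooth and real. At infinity $\Theta(z)=z^{-2}H-z^{-3}\phi+O(z^{-4})$. Hence
\[ H[1]=0,\qquad H[z]=H,\qquad H[z^2]=-\phi . \]

\begin{them}\label{thm:hier}
If $(\pi,N,\phi,H)$ satisfies \eqref{Q1}--\eqref{Q4}, then so does
\[ (\pi,N',\phi',H')=\big(\pi,\,f(N),\,-H[f^2],\,H[f]\big). \]
Moreover, with $\cH'$ formed from $N'$ and $H'$,
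\begin{equation}\label{eq:cube}
i_{N'}\phi'+\cH'=-H[f^3].
\end{equation}
If $\tN$ is a lift of the first structure to some groupoid, then $f(\tN)$ is a lift of the second.
\end{them}

\begin{proof}
All the forms $H[f^k]$ are closed by Lemma~\ref{lem:theta}. Let $\tN$ be a lift, for instance the lift to $\Sigma$. At a point $g$, it acts on $\ker s_*$ as $N^*$ does at $t(g)$, and on the quotient by $\ker s_*$ as $N$ does at $s(g)$. So its eigenvalues are eigenvalues of $N$, and $f(\tN)$ is defined. At any finite set of points, $f(\tN)$ and $f(N)$ are given by one and the same real polynomial in $\tN$ and $N$. Therefore $f(\tN)$ is multiplicative with base $f(N)$, and $\omega(f(\tN)\cdot,\cdot)$ is skew-symmetric.

Put $\widetilde A=z-\tN$ and $\omega^z=\omega(\widetilde A^{-1}\cdot,\cdot)$. Apply Eq.~\eqref{eq:star} to the form $\omega^z$ and the tensor $\widetilde A$, with $\widetilde AZ$ in place of $Z$. The roles of $\omega_1$ and $\omega_2$ are then played by $\omega$ and $z\omega-\omega_1$. We get
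\[ d\omega^z(\widetilde AX,\widetilde AY,\widetilde AZ)=\delta H(X,Y,\widetilde AZ)-\omega\big(T_{\tN}(X,Y),Z\big)=\delta\Psi(X,Y,Z), \]
where the last step is \eqref{Q3} on the groupoid. Thus $d\omega^z=\delta\Theta(z)$. Integrating against $f$ and $f^2$ shows that $f(\tN)$ satisfies Eq.~\eqref{eq:sqn} with $H'$ and $\phi'$. By Theorem~\ref{thm:A}(i), it is a lift of $(\pi,N',\phi',H')$, and this quadruple satisfies \eqref{Q1}--\eqref{Q3}.

Finally, $Q=(f(z)-N')R$ extends holomorphically across the eigenvalues. So the integral of $\Psi(Q\cdot,Q\cdot,Q\cdot)$ over the cycle is zero. Expanding in powers of $f(z)$ gives
\[ H[f^3]-i_{N'}H[f^2]+\cH'-H[1](N'\cdot,N'\cdot,N'\cdot)=0 . \]
This is Eq.~\eqref{eq:cube}, which implies \eqref{Q4}.
\end{proof}

For example, if $H=0$, then $N^2$ has background $-\phi$. So backgrounds appear even when one starts from a structure in the sense of \cite{SX}.

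\section{Generalized complex structures}

We twist the Courant bracket on $TM\oplus T^*M$ by adding the term $-H(X,Y,\cdot)$. For a 2-form $\sigma$, put $\sigma_\flat X=i_X\sigma$. The next description is due to Crainic \cite{Cr} when $H=0$.

\begin{fact}[{\cite[Theorem 1.6]{CN}}]\label{fact:gc}
The bundle map
\[ J=\begin{pmatrix}N&\ps\\ \sigma_\flat&-N^*\end{pmatrix} \]
is an $H$-twisted generalized complex structure if and only if $\pi$ is Poisson, $(\pi,N,d\sigma,H)$ satisfies \eqref{Q1}--\eqref{Q3}, the tensor $\sigma_N=\sigma(N\cdot,\cdot)$ is skew-symmetric, and
\[ N^2+\ps\sigma_\flat=-\id,\qquad d\sigma_N+H=i_Nd\sigma+\cH . \]
\end{fact}

Our results extend the integration theorems of \cite{Cr} and \cite[Theorem E]{SX} as follows.

\begin{them}
Let $J$ be an $H$-twisted generalized complex structure, whose Poisson tensor need not be integrable. Then $(\pi,N,d\sigma,H)$ has a unique lift to $\Sigma$. It lifts to a source-connected symplectic groupoid if and only if its periods vanish. In either case the lift satisfies
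\[ \omega+\omega_2=s^*\sigma-t^*\sigma . \]
\end{them}

\begin{proof}
By Theorems~\ref{thm:A} and~\ref{thm:B}, only the last identity needs a proof. The form $\chi=\omega+\omega_2+\delta\sigma$ is closed by Eq.~\eqref{eq:sqn}, and $1^*\chi=0$. By Eq.~\eqref{eq:inv},
\[ i_{\rv\alpha}\chi=t^*\big(\alpha+(N^*)^2\alpha+\sigma_\flat\ps\alpha\big). \]
This vanishes, as we see by transposing $N^2+\ps\sigma_\flat=-\id$. Now apply Lemma~\ref{lem:unique}.
\end{proof}

\begin{ex}
The periods need not vanish, even for a complex manifold and a compact groupoid. On $M=\R^2/2\pi\Z^2$, take $\pi=0$ and the standard complex structure $N$, so that $N^*dx=-dy$. Let $\Gamma$ be the quotient of $T^*M$ by the Lagrangian lattice generated by $dy$ and $\theta=(2+\cos x)\,dx$. The period of $\theta$ is $dN^*\theta=\sin x\,dx\wedge dy$. So $N$ does not lift to $\Gamma$.
\end{ex}

We finish with the converse construction. Together with Theorem~\ref{thm:hier}, it proves Theorem E.

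\begin{them}
Let $(\pi,N,\phi,H)$ satisfy \eqref{Q1}--\eqref{Q4}, and assume that $N$ has no real eigenvalue at any point. Let $f$ be equal to $i$ on the upper half-plane and to $-i$ on the lower one. Then
\[ J=\begin{pmatrix}f(N)&\ps\\ 0&-f(N)^*\end{pmatrix} \]
is an $H[f]$-twisted generalized complex structure.
\end{them}

\begin{proof}
Apply Theorem~\ref{thm:hier}. Since $f^2=-1$, we have $(N')^2=-\id$ and $\phi'=H[1]=0$. Since $f^3=-f$, Eq.~\eqref{eq:cube} reads $\cH'=H'$. These are the conditions of Fact~\ref{fact:gc} with $\sigma=0$.
\end{proof}

\begin{rmk}
By Bailey's theorem \cite{Bai}, such a Poisson structure $\pi$ is locally the product of a symplectic structure and the real part of a holomorphic Poisson structure. Bailey and Gualtieri \cite{BG} use that theorem to replace the groupoid of a generalized complex manifold by a Morita equivalent holomorphic one. We do not know whether the torsion of a general Poisson quasi-Nijenhuis structure can likewise be removed by a Morita equivalence.
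\end{rmk}

\end{document}
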